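\documentclass[twocolumn,aps,prd,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bk}{{\bf k}}
\newcommand{\hk}{\hat{\bf k}}
\newcommand{\hz}{\hat{\bf z}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bv}{{\bf v}}
\newcommand{\be}{{\boldsymbol\epsilon}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Special Relativity from a Missing Helicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider translation and rotation invariant theories in which the graviton is accompanied by any finite number of other massless bosons, with arbitrary helicities, speeds and mixings. Neither boost invariance nor gauge invariance is assumed. From locality and unitarity of tree-level exchange we prove that either massless modes of all five helicities $0,\pm1,\pm2$ couple to matter at long range, or every particle obeys the special relativistic energy-momentum relation exactly. This relation therefore follows for a graviton with any number of scalars, or with any number of photons, whereas earlier derivations required the two graviton helicities to be local on their own. The number five is optimal. We also show that a long range force of helicity $H\geq3$ requires all $2H+1$ helicities, and for a universally coupled graviton we obtain sum rules that tie the size of any Lorentz violation to the couplings of the extra modes.
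\end{abstract}

\maketitle

{\em Introduction}:---
All known particles obey $E^2=c^2|\bp|^2+m^2c^4$ with a common value of $c$. In the absence of gravity this looks like a coincidence, since the Standard Model tolerates many Lorentz violating couplings \cite{CK,CG}. Gravity changes the picture. Hertzberg and Sandora \cite{HS} showed that if the two helicities of the graviton mediate a long range force without instantaneous action at a distance, then Weinberg's soft emission argument \cite{W64} enforces the relativistic relation for every particle. The locality analysis was later extended to wider classes of actions with two degrees of freedom \cite{HL,HLS}. Pajer, Stefanyszyn and Supe{\l} \cite{PSS} derived Lorentz invariance of cubic amplitudes, taking as input that all particles share one light cone. Related constraints appear in Refs.~\cite{Kos,KMT}.

The derivations in Refs.~\cite{HS,HLS} require the exchange of the two graviton polarizations to be local by itself. This cannot simply be dropped, because its non-local part may cancel against that of other massless particles. Indeed Einstein-aether theory \cite{JM1,JM2}, which has five polarizations, accommodates Lorentz violation. One is led to ask which massless spectra imply special relativity. As far as we know, extra modes have been examined only within particular models or patterns of symmetry breaking (see e.g.~\cite{BK,BPS}). The question arises even for the observed spectrum, since the photon and graviton might mix in such a way that neither has its usual gauge invariance.

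In this Letter we answer the question for arbitrary field content. We prove that the relativistic dispersion relation is exact whenever any one of the helicities $0,\pm1,\pm2$ fails to couple at long range, and that it can be violated when all five couple. The proof uses no Lagrangian and no gauge symmetry. We assume translation and rotation invariance, together with four conditions stated below: unitarity (U), locality (L), the presence of interacting massive matter (M), and the usual factorization of soft emission (S).

{\em Spin}:---
The force carriers are described by finitely many real bosonic fields in an arbitrary unitary representation $D(R)$ of $SO(3)$. A polarization of helicity $h$ along $\hk=R\hz$ has the form $e(R)=D(R)e$, where $e$ has angular momentum $h$ about $\hz$. Its emission amplitude is a function of the frame $R$ and can be expanded in Wigner functions $D^\ell_{hm}(R^{-1})$. Only spins $\ell\geq|h|$ occur.

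We will need to detect the highest spin in such an expansion. Let $\hk$ run around the equator, with $R$ taking the coordinate axes to $(\hat{\bf e}_1,\hat{\bf e}_2,\hk)$, where
\beq
\hk=(\cos\theta,\sin\theta,0),\quad \hat{\bf e}_1=\partial_\theta\hk,\quad \hat{\bf e}_2=\hz ,
\label{equator}\eeq
and put $\zeta=e^{i\theta}$. A finite sum $\sum f_{\ell m}D^\ell_{hm}(R^{-1})$ with highest spin $L$ becomes a Laurent polynomial in $\zeta$ of degree at most $L$. If the pattern is first rotated by $R_0$, the coefficient of $\zeta^L$ is $\sum_m f_{Lm}D^L_{Lm}(R_0)$ times a constant of modulus $|d^L_{hL}(\pi/2)|\neq0$. This is non-zero for generic $R_0$. So {\em for generic orientation, a pattern with highest spin $L$ grows exactly as $\zeta^L$} when $\zeta\to\infty$. All estimates in $\zeta$ below refer to this limit.

{\em Long Range Interactions}:---
The fields couple to a source $J(q)$, with $q=(\omega,\bk)$ and $k=|\bk|$. The source may be subject to linear, rotation covariant constitutive relations $\mathcal{C}(q)J(q)=0$, or to none at all. We call it {\em admissible} if it obeys these relations and is analytic near $q=0$. Tree-level exchange between two admissible sources gives
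\beq
\cA(q)=J'(\bar q)^\dagger\,G(q)\,J(q),
\eeq
where the rotation covariant kernel $G$ includes any Coulomb or Newtonian terms. We leave $G$ unspecified, apart from two conditions. The first is that the gapless modes are stable and have positive norm.

(U) For small real $\bk\neq0$, the only singularities of $\cA$ at small $\omega$ are finitely many simple poles at real frequencies $\omega_a(k)$, with residues
\beq
{S_a[J]\,\overline{S_a[J']}\over2\,\omega_a},\qquad S_a[J]=e_a(\bk)^\dagger J(\omega_a,\bk).
\label{residue}\eeq
Here $e_a$ has helicity $h_a$. As $k\to0$ at fixed direction, $e_a$ has a finite limit and $\omega_a/k\to c_a\neq0$.

The label $a$ runs over branches of both signs of frequency, and degenerate branches are listed separately. Since the fields are real, each branch belongs to a massless particle of helicity $h_a$ and speed $|c_a|$. The finite limit of $e_a$ is what one finds for potentials that fall at least as fast as $1/r$. The speeds are unrelated, the dispersion relations are arbitrary away from $k=0$, and gapped modes are unrestricted.

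{\em Local Interactions}:---
Instantaneous action at a distance shows up as a singularity such as $1/k^2$ that persists at non-zero frequency. We exclude it as follows.

(L) For admissible sources, $\cA$ is analytic in $(\omega,\bk)$ near every point $(\omega,{\bf 0})$ with $\omega$ small and non-zero.

This holds whenever $\cA$ is an analytic function divided by a polynomial that does not vanish identically at $\bk=0$. In particular it holds for the local exchange actions of Refs.~\cite{HS,HLS}, whose only denominator is the graviton's wave operator.

We extract its content by taking frequency moments, as in the $f$-sum rule of many-body theory \cite{PN}. For $j\geq0$ and a small fixed circle,
\beq
\oint{d\omega\over2\pi i}\,\omega^j\cA={1\over2}\sum_a\omega_a^{\,j-1}S_a[J]\,\overline{S_a[J']},
\label{moment}\eeq
and by (L) the left side is analytic at $\bk=0$.

Consider admissible sources whose Taylor series start at degree $d$ or higher, and let $V_d$ be the space of their degree $d$ terms. It is finite dimensional and invariant under rotations, which act by $(R\cdot P)(\omega,\bk)=D(R)P(\omega,R^{-1}\bk)$. Each $P\in V_d$ has a radiation pattern
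\beq
s_a[P](R)=e_a(R)^\dagger P(c_a,R\hz),
\eeq
where $e_a$ now denotes the $k\to0$ limit. For sources with leading terms $P\in V_d$ and $P'\in V_{d'}$, the right side of (\ref{moment}) is ${1\over2}k^{d+d'+j-1}\,[m_j(\hk)+o(1)]$, with
\beq
m_j(\hk)=\sum_a c_a^{\,j-1}\,s_a[P]\;\overline{s_a[P']}.
\label{mj}\eeq
Comparison with the Taylor series of the left side shows that {\em $m_j$ is the restriction to the unit sphere of a homogeneous polynomial of degree $d+d'+j-1$}. This is the only consequence of (L) that we use.

{\em Soft Emission}:---
Our assumption on the hard particles is the following.

(M) Each species $n$ (the label includes spin) has an energy $E_n(p)$ that is analytic and non-constant for $p=|\bp|>0$. The quanta of the gapless branches are among the species. One species, denoted $*$, can be brought to rest: $E_*=E_0+p^2/2M+\ldots$ is analytic in $p^2$, with $0<M<\infty$. Every species, including $*$, scatters elastically off it, with an amplitude that is finite and non-zero on a dense set of the allowed momenta.

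We write the velocity as $\bv=v\,\hat\bp$, with $v=dE_n/dp$. For a process with $N$ hard legs, let $\eta_n=+1$ on outgoing legs and $-1$ on incoming legs, and let
\beq
\Delta[\phi]=\sum_n\eta_n\,\phi_n(\bp_n)
\eeq
be the total change of any one-particle quantity $\phi$.

(S) The off-shell amplitude to emit a field quantum of momentum $q$, divided by the hard amplitude, obeys the constitutive relations and has the form
\beq
J=\sum_n\eta_n\,{\cT_n(\bp_n)+O(q)\over\omega-\bv_n\cdot\bk+O(q^2)}+O(1),
\label{soft}\eeq
where the omitted terms are analytic at $q=0$. The vertex $\cT_n$ is smooth for $\bp\neq0$ and satisfies $\cT_n(R\bp)=D(R)\cT_n(\bp)$. As in Ref.~\cite{HS}, it does not change the species.

We use only processes in which every $v_n\neq0$. Multiplying (\ref{soft}) by its $N$ denominators gives an admissible source with leading term
\beq
P=\Pi\;\Delta\!\left[{\cT\over\omega-\bv\cdot\bk}\right]\in V_{N-1},
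\label{P}\eeq
where $\Pi=\prod_n(\omega-\bv_n\cdot\bk)$. Since $V_3$ is closed, (\ref{P}) extends by continuity to all kinematically allowed elastic collisions with $*$, and we count all of these as processes. Rotating a process rotates $P$.

The leading on-shell emission amplitude is $F_a/k$, where $F_a=s_a[P]/\Pi(c_a,\hk)$ is the soft factor. We say that a branch is {\em coupled} if $F_a\not\equiv0$ for some process. This is Weinberg's criterion for a long range force. Let $H$ be the largest $|h_a|$ of any coupled branch. Our main result is then:

{\em Assume (U), (L), (M), (S) and $H\geq2$. If any of the helicities $-H,\ldots,H$ has no coupled branch, then $H=2$, the helicity $\pm2$ couplings are universal, and after a shift of the energies by conserved charges every species obeys $E_n^2=c^2p^2+m_n^2c^4$ with a common $c$.}

To prepare for the proof we make $F_a$ explicit. Let
\beq
x=\hk\cdot\bv,\qquad \be_a=\hat{\bf e}_1+i\sigma_a\hat{\bf e}_2,
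\eeq
with $\sigma_a=-{\rm sgn}\,h_a$. By covariance, $e_a(R)^\dagger\cT_n(\bp)$ is a finite sum of spherical harmonics in the direction of $R^{-1}\bp$, all with azimuthal number $-h_a$. It therefore equals $(\be_a\cdot\bv)^{|h_a|}$ times a polynomial in $x$. Let $g_{a}$ be the value of this polynomial at $x=c_a$. It depends on the species and on $p$, and is smooth where $v\neq0$. Dividing the polynomial by $c_a-x$ gives
\beq
F_a=\Delta\!\left[g_a\,{(\be_a\cdot\bv)^{|h_a|}\over c_a-x}\right]+C_a ,
\label{F}\eeq
where $C_a$ is a finite sum of Wigner functions of helicity $h_a$. On the equator (\ref{equator}), with $w=v_1-iv_2$, we have
\begin{align}
x&={1\over2}\left(w\zeta+{\bar w\over\zeta}\right),\nonumber\\
\be_a\cdot\bv&=i\,(x+b_a),\qquad b_a=\sigma_av_3-{\bar w\over\zeta}.
\label{xb}\end{align}
So for generic orientation $\Pi$ grows as $\zeta^N$, and the first term of (\ref{F}) is $O(\zeta^{|h_a|-1})$.

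{\em Counting Helicities}:---
We now show that a local source of high spin has to radiate many helicities. Let $U\subset V_d$ be an irreducible subspace of spin $L$, with standard basis $P_m$. Say that $U$ radiates the helicity $h$ if $s_a$ is non-zero on $U$ for some branch with $h_a=h$.

We have $s_a[P](R)=\lambda_a(R^{-1}\cdot P)$, where $\lambda_a(P)=e_a^\dagger P(c_a,\hz)$. This functional annihilates $P_m$ unless $m=h_a$, so
\beq
s_a[P_m](R)=\lambda_a(P_{h_a})\,D^L_{h_am}(R^{-1}).
\eeq
Set $P=P'=P_L$ in (\ref{mj}), and write $u=\hk\cdot\hz$. The standard formula for $|D^L_{hL}|^2$ gives
\begin{align}
m_1&=\sum_hW_h\,(1+u)^{L+h}(1-u)^{L-h},\nonumber\\
W_h&={1\over4^{L}}\binom{2L}{L+h}\sum_{a:\,h_a=h}|\lambda_a(P_h)|^2 .
\end{align}
No cancellation is possible within $W_h$, so $W_h\neq0$ exactly when $U$ radiates $h$.

By locality, $m_1$ is an even polynomial in $u$ of degree at most $2d$. Evenness gives $W_h=W_{-h}$, so the coupled helicities come in pairs $\pm h$. To use the degree, put $y=(u+1)/(u-1)$, so that
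\beq
m_1=(u-1)^{2L}\sum_h(-1)^{L-h}\,W_h\,y^{L+h}.
\eeq
Since $y-1=2/(u-1)$, the sum must vanish to order at least $2(L-d)$ at $y=1$. A polynomial with $t\geq1$ non-zero terms cannot vanish to order $t$ at $y=1$, because applying $(y\,d/dy)^i$ for $i=0,\ldots,t-1$ gives an invertible Vandermonde system for its coefficients. Hence, if $U$ radiates at all,
\beq
\#\{\mbox{helicities radiated by }U\}\;\geq\;2(L-d)+1 .
\label{count}\eeq

{\em Universal Coupling}:---
Suppose now that one of the helicities $-H,\ldots,H$ is not coupled. Take any process, and decompose the span of the rotations of its $P$ into irreducible subspaces. These radiate only coupled helicities, of which there are at most $2H$. By (\ref{count}) with $d=N-1$, any subspace that radiates has $L\leq N+H-2$. Dividing by $\Pi$, we find
\beq
F_a=O(\zeta^{H-2}).
\label{growth}\eeq

Consider a branch with $|h_a|=H$. The first term of (\ref{F}) is $O(\zeta^{H-1})$, while a non-zero $C_a$ would grow at least as $\zeta^H$. Thus $C_a=0$. The coefficient of $\zeta^{H-1}$ must also vanish, which gives
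\beq
\Delta\big[g_a\,w^{H-1}\big]=0 .
\label{cons}\eeq
This holds for generic orientations of every process, and so by continuity for all.

In the Appendix we show from (M) that any smooth quantity with $\Delta[\phi]=0$ in all processes has the form
\beq
\phi_n=A\,E_n+{\bf B}\cdot\bp+Q_n .
\label{invariant}\eeq
Here $A$ and ${\bf B}$ are universal, and $Q_n$ is constant on each range of $p$ where $v\neq0$. The right side contains only azimuthal numbers $0,\pm1$ about $\hz$, whereas $g_aw^{H-1}$ has azimuthal number $1-H$. If $H\geq3$ it follows that $g_a=0$, and so $F_a=0$ for all branches with $|h_a|=H$. This contradicts the definition of $H$. Therefore $H=2$, and $g_aw$ is a universal multiple of $p_1-ip_2$. In other words, for $|h_a|=2$,
\beq
C_a=0,\qquad g_a=\gamma_a\,\mu,\qquad \mu\equiv{p\over v},
\label{universal}\eeq
with $\gamma_a$ the same for all species and momenta.

The graviton thus couples universally to the inertial mass $\mu$, the ratio of momentum to velocity. In Ref.~\cite{HS}, soft gauge invariance also implies that this coupling is conserved. Here no such invariance is available, and we must examine how the other modes might compensate for $\Delta[\mu]\neq0$.

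{\em Sum Rules}:---
In this section we assume only that $H=2$ and that (\ref{universal}) holds, so the results also apply when all five helicities are coupled. Sums run over coupled branches. We use the identities
\begin{align}
{(x+b)^2\over c-x}&=-x-2b-c+{(c+b)^2\over c-x},\nonumber\\
{x+b\over c-x}&=-1+{c+b\over c-x}.
\label{identities}\end{align}
For $|h_a|=2$, momentum conservation gives $\Delta[g_ax]=\Delta[g_ab_a]=0$. Hence $F_a=O(1)$, and $s_a[P]$ contains no spin above $N=d+1$.

The same is then true of every branch. Indeed, if an irreducible subspace of the span of the rotations of $P$ had $L\geq d+2$ and radiated, then by (\ref{count}) it would radiate all five helicities. Spin $L$ would then appear in a helicity 2 pattern, which we have just excluded. So $F_a=O(1)$ for all $a$. By (\ref{F}), $C_a$ vanishes for $|h_a|=1$ and is a constant for $h_a=0$. Using (\ref{identities}), the three cases combine into
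\beq
F_a=i^{|h_a|}\left(X_a-{2\,Y_a\over\zeta}+O(\zeta^{-2})\right),
\label{expansion}\eeq
where
\begin{align}
X_a&=\begin{cases}-c_a\gamma_a\,\Delta[\mu],&|h_a|=2,\\ -\Delta[g_a],&|h_a|=1,\\ C_a,&h_a=0,\end{cases}\label{X}\\
Y_a&=\Delta\!\left[{g_a\,(c_a+\sigma_av_3)^{|h_a|}\over w}\right].
\end{align}
The $X_a$ do not change when the process is rotated.

Take a second process, distinguished by a prime. Let $\tilde F_a'$ be the analytic continuation of $\overline{F_a'}$ away from $|\zeta|=1$. Conjugation acts on $\be_a\cdot\bv$ by reversing $\sigma_a$. So $\tilde F_a'$ has the expansion (\ref{expansion}), with the {\em same} factor $i^{|h_a|}$ and with coefficients $\bar X_a'$ and $\tilde Y_a'$. The latter is $Y_a'$ with $g_a\to\bar g_a$ and $\sigma_a\to-\sigma_a$. In the Appendix we divide (\ref{mj}) by $\Pi\,\Pi'$ and find
\beq
\sum_ac_a^{\,j-1}F_a\tilde F_a'=O(\zeta^{\,j-3}),\qquad j=0,1.
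\label{divided}\eeq

The $\zeta^0$ term for $j=1$ gives
\beq
\sum_a(-1)^{h_a}X_a\bar X_a'=0 .
\label{bilinear}\eeq
Taking the two processes to be the same, we obtain our first sum rule,
\beq
\sum_{|h_a|=1}\big|\Delta[g_a]\big|^2=\Delta[\mu]^2\sum_{|h_a|=2}c_a^2|\gamma_a|^2+\sum_{h_a=0}|X_a|^2 .
\label{rule1}\eeq
Scalars enter with the same sign as gravitons, so they cannot compensate for a change in inertial mass.

The $\zeta^{-1}$ term for $j=0$ gives
\beq
\sum_a{(-1)^{h_a}\over c_a}\left(\bar X_a'\,Y_a+X_a\,\tilde Y_a'\right)=0 .
\label{XY}\eeq
Fix any one-particle state with $v\neq0$. Choose the unprimed process to be an elastic collision of this particle with $*$ in which the other three velocities are not collinear with its own. Holding the primed process fixed, rotate the unprimed one so that the chosen velocity tends to $\pm v\hz$. Its $w$ tends to zero while all other terms in (\ref{XY}) stay bounded. The coefficient of $1/w$ must therefore vanish:
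\beq
\sum_a{(-1)^{h_a}\over c_a}\,\bar X_a'\,g_a\,(c_a\pm\sigma_av)^{|h_a|}=0 .
\eeq
Averaging over the two signs gives, for every one-particle state,
\begin{align}
\sum_{|h_a|=2}\bar X_a'\,g_a\left(c_a+{v^2\over c_a}\right)&-\sum_{|h_a|=1}\bar X_a'\,g_a\nonumber\\
&+\sum_{h_a=0}\bar X_a'\,{g_a\over c_a}=0 .
\label{pointwise}\end{align}
Now apply $\Delta$ for an arbitrary process. By (\ref{universal}) and (\ref{X}), the first sum becomes $\sum\bar X_a'(-X_a+\gamma_a\Delta[pv]/c_a)$, and the second contributes $+\sum\bar X_a'X_a$. Adding (\ref{bilinear}) cancels the terms $\bar X_a'X_a$ of non-zero helicity. What remains is our second sum rule,
\beq
\sum_{h_a=0}\bar X_a'\left(X_a+{\Delta[g_a]\over c_a}\right)=\Delta'[\mu]\,\Delta[pv]\sum_{|h_a|=2}|\gamma_a|^2 ,
\label{rule2}\eeq
which holds for every pair of processes.

{\em Dispersion Relation}:---
We return to the case of a missing helicity. We know that $H=2$ and that some $\gamma_a\neq0$, so either helicities $\pm1$ or helicity $0$ must be uncoupled. Let $c$ be the speed of a coupled graviton.

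If helicities $\pm1$ are uncoupled, the left side of (\ref{rule1}) vanishes, and so $\Delta[\mu]=0$ in every process.

If helicity $0$ is uncoupled, (\ref{rule2}) gives $\Delta'[\mu]\,\Delta[pv]=0$ for every pair of processes. Either $\mu$ is always conserved or $pv$ is. In the latter case (\ref{invariant}) and isotropy give $p\,dE_n/dp=AE_n+Q_n$. Expanding this at small $p$ for the massive species gives $A=2$. But then the graviton's energy would be a constant plus a multiple of $p^2$, whereas it is $cp+o(p)$. So again $\Delta[\mu]=0$ in every process.

The last step is that of Ref.~\cite{HS}. By (\ref{invariant}) and isotropy, $\mu_n=AE_n+Q_n$ with $A$ and $Q_n$ real, that is,
\beq
p=(AE_n+Q_n)\,{dE_n\over dp}.
\eeq
This holds on an interval, and hence by analyticity for all $p>0$. Integrating gives $p^2=AE_n^2+2Q_nE_n+\mbox{const}$. For the graviton, $E=cp+o(p)$ forces the constant and $Q$ to vanish and fixes $A=1/c^2$. Since $\mu$ and $E$ are both conserved, so is $Q$, and we may replace $E_n$ by $E_n+c^2Q_n$. Then
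\beq
E_n^2=c^2\,|\bp|^2+m_n^2\,c^4
\eeq
for every species and all momenta. The constant $m_n^2$ is non-negative because the relation holds as $p\to0$. This completes the proof. Note that now $\mu=E/c^2$, so (\ref{F}) and (\ref{universal}) reduce to Weinberg's soft graviton factor.

{\em Five Helicities}:---
To see that the result is sharp, let $\chi_{ij}$ be symmetric and traceless, and take
\beq
\mathcal{L}={1\over2}\dot\chi_{ij}^2-{c^2\over2}(\partial_l\chi_{ij})^2+\lambda\,\chi_{ij}\sum_n\partial_i\psi_n\partial_j\psi_n+\mathcal{L}_\psi .
\label{example}\eeq
Here $\mathcal{L}_\psi$ describes massive scalars with any limiting speeds, along with contact interactions that supply the elastic scattering in (M). There are no constitutive relations and $G=1/(\omega^2-c^2k^2)$, so all four assumptions hold. There are exactly five gapless polarizations, all of them coupled, and the speeds of the $\psi_n$ need not agree. A traceless field of rank $H$, coupled in the same way to complex scalars, realizes the full set of $2H+1$ helicities. Einstein-aether theory has the same five helicities as (\ref{example}) and also a Newtonian force \cite{JM1,JM2}.

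The field $\chi_{ij}$ also provides a check on the sum rules. For the universal vertex $\cT^{ij}=p^iv^j$ and $|h_a|=2,1,0$ respectively, we find
\begin{align}
g_a&={\mu\over2},\quad \mu\,c_a,\quad \sqrt{3\over2}\,\mu\left(c^2-{v^2\over3}\right),\nonumber\\
X_a&=-c_a\,\Delta[\mu]\times\left({1\over2},\;\;1,\;\;\sqrt{3\over2}\,\right).
\end{align}
For each sign of frequency, (\ref{rule1}) reads $2={1\over2}+{3\over2}$ in units of $c^2\Delta[\mu]^2$, and both sides of (\ref{rule2}) equal ${1\over2}\Delta'[\mu]\,\Delta[pv]$.

{\em Discussion}:---
The theories of Ref.~\cite{HS} are those in which the only branches have helicity $\pm2$. We have shown that their conclusion survives the addition of any massless modes that leave the set of coupled helicities incomplete. A local and unitary theory that violates the relativistic dispersion relation needs at least three polarizations beyond those of the graviton, including both a scalar and a vector. The known massless bosons, the graviton and the photon, are not enough, however they mix. We have also extended Weinberg's exclusion of long range forces with helicity above 2 \cite{W64} to theories without boost invariance, where the only exception is a complete set of helicities.

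The sum rules make the result quantitative. When all five helicities are present and the graviton couples universally, (\ref{rule1}) bounds the change of inertial mass in any collision by the change of the vector couplings, measured in gravitational units. Lorentz violation therefore disappears continuously as the vector modes decouple.

Ho\v{r}ava gravity \cite{Horava} has only helicities $0$ and $\pm2$. Its projectable version suffers from a ghost or a gradient instability, and its non-projectable version has an instantaneous interaction \cite{BPS}. Given (M) and (S), our result shows that no other choice of scalar sector can restore both (U) and (L) while keeping a non-relativistic dispersion relation. This remains true if the extra modes have $c_a=0$, as for $\omega\propto k^2$. The reason is that (\ref{count}), (\ref{universal}) and (\ref{rule1}) use only the moments with $j\geq1$, in which no inverse speed appears. Non-zero speeds of the extra modes are needed only for (\ref{rule2}), and hence for the necessity of helicity $0$.

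Our analysis is at tree level. It assumes rotation invariance and soft vertices that preserve the species, and it constrains the dispersion relations and leading soft couplings but not higher order interactions. It would be interesting to know whether five polarizations remain the minimum when rotations are broken too.

{\em Appendix}:---
Here we supply the two deferred steps. The first is Eq.~(\ref{invariant}), a version of the classical theorem on collision invariants (see Ref.~\cite{Spohn} for general dispersion relations). Let $\phi_n(\bp)$ be complex valued, smooth where $v\neq0$, and conserved in elastic collisions with $*$. For incoming momenta $\bp$ and $\bp'$ with distinct velocities, the allowed small momentum transfers form a smooth surface through the origin with normal $\bv-\bv'$. Differentiating the conservation law along this surface gives
\beq
\nabla\phi_n(\bp)-\nabla\phi_*(\bp')=\alpha\,(\bv-\bv'),
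\label{parallel}\eeq
where $\alpha$ may depend on the pair.

Slow particles of type $*$ can be labeled by their velocities, which fill a punctured ball. Take $n=*$ and add (\ref{parallel}) around a non-degenerate triangle of velocities in this ball. The left sides cancel, so the three values of $\alpha$ are equal. Any two pairs are linked by a chain of such triangles. Hence $\alpha$ is a constant $A$, and $\nabla\phi_*=A\bv'+{\bf B}$ in the ball. For general $n$, (\ref{parallel}) now says that $\nabla\phi_n-A\bv-{\bf B}$ is parallel to $\bv-\bv'$ for every $\bv'\neq\bv$ in the ball. It must therefore vanish, and integration gives (\ref{invariant}).

The second step is Eq.~(\ref{divided}). For two processes with $N$ and $N'$ legs, put $K=N+N'$. Then $d+d'=K-2$, and (\ref{mj}) gives
\beq
m_j=\sum_ac_a^{\,j-1}\,(\Pi\,\Pi')\big|_{\omega=c_a}F_a\tilde F_a'=O(\zeta^{K+j-3}).
\eeq
For generic orientations each $x_n$ grows as $\zeta$. Expanding each factor $1/(\omega-x_n)$ at bounded $\omega$ gives
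\beq
{1\over\Pi\,\Pi'}=\sum_{i=0}^2\pi_i(\zeta)\,\omega^i+O(\zeta^{-K-3}),
\eeq
where $\pi_i=O(\zeta^{-K-i})$ is independent of $\omega$. Since $F_a$ and $\tilde F_a'$ are $O(1)$, inserting this at $\omega=c_a$ yields
\beq
\sum_ac_a^{\,j-1}F_a\tilde F_a'=\sum_{i=0}^2\pi_i\,m_{j+i}+O(\zeta^{-3}).
\eeq
Every term on the right is $O(\zeta^{\,j-3})$, which proves (\ref{divided}).

\end{document}
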